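\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}

\title{The limit of quantum squeezing in soliton collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how strongly a pulse of given energy can be squeezed in a fiber of given length, within the linearized quantum theory of the nonlinear Schr\"odinger equation. For energy at most $P$ and length $L$, the squeezing ratio minimized over all input pulses and all local oscillators is $\exp[-\kappa(P^2L)^{1/3}]$, up to factors polynomial in $P^2L$. Here $\kappa=2x_0(9/\pi)^{1/3}\approx3.408$, with $x_0\tanh x_0=1$. The limit is reached by explicit bound states of many solitons whose collision period equals the fiber length. Pulses made of a fixed number of solitons, including the double-hump states proposed earlier, give at most a power law.
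\end{abstract}

\maketitle

\section{Introduction}

The Kerr nonlinearity of optical fibers is one of the simplest sources of squeezed light for continuous-variable quantum information. Soliton squeezing was predicted in 1987~\cite{Carter} and observed in 1991~\cite{Rosenbluh}, and later fiber experiments reached 6.8 dB~\cite{Dong}. At large photon numbers the noise is described by linearization around the classical pulse~\cite{Haus,LaiYu}. For the fundamental soliton, the squeezing ratio $R$ then falls with the fiber length as $L^{-2}$~\cite{Haus}.

Higher-order solitons can be squeezed more strongly~\cite{Werner,Yeang,Schmidt}. Lee, Lai, and Kivshar~\cite{LLK} found numerically that the pulse shape matters even at fixed energy. Among two-soliton bound states, detected with the output pulse as the local oscillator, double-hump inputs outperform the sech input. They attributed this to a longer collision period.

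Other studies have optimized the local oscillator through the squeezing eigenmodes~\cite{Bennink,Hosaka,Ng}, or have optimized the parameters of the pulse and fiber numerically~\cite{Andrianov}. The fluctuations of the soliton parameters are now known analytically for particular two- and three-soliton breathers~\cite{Marchukov,Ruhl}. All these results concern chosen families of pulses. For an arbitrary pulse of energy $P$, the best restriction we know of is $\ln(1/R)=O(P^2L)$ at large $P^2L$, which follows by iterating the Strichartz estimates~\cite{Cazenave}.

In this paper we optimize over all pulses and all local oscillators. We prove that the best value of $\ln(1/R)$ is $\kappa(P^2L)^{1/3}+O(\ln P^2L)$, find $\kappa$ exactly, and construct bound states that reach this value. Three of our tools come from earlier work: Kaup's expansion in squared eigenfunctions~\cite{Kaup}, the entire solutions of the Lax pair used by Bilman and Miller~\cite{Bilman}, and a change of representation at the stationary-phase point in the manner of Deift and Zhou~\cite{Deift}. The new step is a sharp bound on the entire solution in terms of the energy alone.

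\section{Multisoliton bound states}

The pulse envelope obeys the nonlinear Schr\"odinger equation (NLSE)
\begin{equation}
iU_z+\tfrac12U_{tt}+|U|^2U=0,\qquad \|U\|^2=\int|U|^2dt\le P,\qquad 0\le z\le L .
\label{nls}
\end{equation}
A pulse means any solution in the Schwartz class in $t$. By scaling, our problem depends only on
\[
X=P^2L .
\]
In physical units $X=\gamma^2E^2\ell/|\beta_2|$, for Kerr coefficient $\gamma$, energy $E$, length $\ell$, and dispersion $\beta_2$. We assume $X\ge1$. The letters $C$ and $c$ denote positive absolute constants, and a star denotes complex conjugation.

We need the following standard facts~\cite{ZS,FT}. Equation~(\ref{nls}) is the compatibility condition of
\begin{equation}
\Psi_t=\begin{pmatrix}-i\lambda&U\\-U^*&i\lambda\end{pmatrix}\Psi,\qquad
\Psi_z=\begin{pmatrix}-i\lambda^2+\frac i2|U|^2&\lambda U+\frac i2U_t\\
-\lambda U^*+\frac i2U_t^*&i\lambda^2-\frac i2|U|^2\end{pmatrix}\Psi .
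\label{lax}
\end{equation}
Put $\theta=\lambda t+\lambda^2z$. This system has Jost solutions $Ge^{-i\theta}$ and $Fe^{i\theta}$, with $G\to(1,0)^T$ as $t\to-\infty$ and $F\to(0,1)^T$ as $t\to+\infty$. The vectors $G$ and $F$ are analytic for $\im\lambda>0$ and continuous up to the real axis, where their $t$-derivatives are bounded. The function $a(\lambda)=\det(G,F)$ is independent of $z$ and $t$. For large $\lambda$, uniformly in $t$, we have $F_1,G_2=O(1/\lambda)$ and, up to $O(\lambda^{-2})$,
\begin{equation}
G_1=1+\frac{1}{2i\lambda}\int_{-\infty}^t|U|^2,\qquad
F_2=1+\frac{1}{2i\lambda}\int_t^{\infty}|U|^2,\qquad
a=1+\frac{\|U\|^2}{2i\lambda}.
\label{asym}
\end{equation}

These facts give bounds that do not depend on the pulse shape. By Eq.~(\ref{lax}), $\partial_t|G|^2=-4\im\lambda\,|G_2|^2$ and $\partial_t|F|^2=4\im\lambda\,|F_1|^2$. Hence $|G|$, $|F|$, and $|a|$ are at most $1$. The Riesz representation of the nonnegative superharmonic function $\ln(1/|a|)$, compared with Eq.~(\ref{asym}) as $\lambda\to i\infty$, gives the trace formula
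\begin{equation}
\ln\frac1{|a(\lambda)|}=\sum_jg(\lambda,\lambda_j)+\int\frac{\im\lambda\;d\rho(k)}{|\lambda-k|^2},
\qquad 4\sum_j\eta_j+2\rho(\mathbb R)\le P .
\label{trace}
\end{equation}
Here $g(\lambda,\zeta)=\ln|(\lambda-\zeta^*)/(\lambda-\zeta)|$, the $\lambda_j$ are the zeros of $a$ with $\eta_j=\im\lambda_j>0$, and the measure $\rho\ge0$ describes radiation. For $\im\lambda\ge P$ we have $g(\lambda,\lambda_j)\le2\eta_j/(P-\eta_j)\le8\eta_j/(3P)$. Thus $\ln(1/|a|)\le2/3$, and
\begin{equation}
|a(\lambda)|\ge\tfrac12\qquad(\im\lambda\ge P).
\label{alow}
\end{equation}
Finally, $|F_1|^2\le1-|F_2|^2\le2\re(1-F_2)$. The last function is nonnegative and harmonic. By its Poisson representation and Eq.~(\ref{asym}), its integral along a horizontal line is $\pi\int_t^\infty|U|^2$. The same argument applies to $G$, so for $y>0$
\begin{equation}
\int|F_1(k+iy)|^2dk\le\pi P,\qquad\int|G_2(k+iy)|^2dk\le\pi P .
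\label{planch}
\end{equation}

The pulses that will reach the limit are the $N$-soliton bound states with
\begin{equation}
\eta_j=\sqrt{\frac{\pi j}{L}},\qquad
a=\prod_{j=1}^N\frac{\lambda-i\eta_j}{\lambda+i\eta_j},\qquad
G(i\eta_j)=-e^{2i\theta(i\eta_j)}F(i\eta_j).
\label{state}
\end{equation}
We take the largest $N$ for which the energy $4\sum_j\eta_j$ does not exceed $P$, so that
\begin{equation}
N=\left(\frac{9X}{64\pi}\right)^{1/3}+O(1).
\label{N}
\end{equation}
As for any reflectionless pulse~\cite{ZS,FT}, $G$ and $F$ are rational, with at most simple poles at $-i\eta_j$. At each $(z,t)$ they are uniquely determined by Eq.~(\ref{state}), by their limits at $\lambda=\infty$, and by the symmetry $G(\lambda)=a(\lambda)\,(F_2(\lambda^*)^*,-F_1(\lambda^*)^*)^T$. Partial fractions give the input profile $U=2i\lim_{\lambda\to\infty}\lambda F_1$ as
\[
U(0,t)=2\sum_{j,k}w_j\,[(1+A^2)^{-1}]_{jk},\qquad
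A_{jk}=\frac{w_k}{\eta_j+\eta_k},\qquad
w_j=2\eta_je^{-2\eta_jt}\prod_{k\ne j}\frac{\eta_j+\eta_k}{\eta_j-\eta_k}.
\]
Every neighboring pair has the collision period $\pi/(\eta_{j+1}^2-\eta_j^2)=L$, and all the solitons merge at both ends of the fiber. Indeed, $e^{2i\theta(i\eta_j)}=1$ at $(z,t)=(0,0)$ and at $(L,0)$. Direct substitution shows that at both points
\begin{equation}
(G,F)=\frac12\begin{pmatrix}a+1&a-1\\a-1&a+1\end{pmatrix}.
\label{focus}
\end{equation}

\section{Soliton squeezing}

The fluctuation $u$ around a pulse satisfies
\begin{equation}
iu_z+\tfrac12u_{tt}+2|U|^2u+U^2u^*=0 .
\label{lin}
\end{equation}
Let $S(z,z')$ be the real-linear propagator of this equation. Write $S=S(L,0)$ and $\langle f|u\rangle=\re\int f^*u\,dt$. For a coherent input and a normalized local oscillator $f$, back-propagation~\cite{LaiYu} gives the squeezing ratio
\[
R=\frac{\mathrm{var}\,\langle f|\hat u(L)\rangle}{\mathrm{var}\,\langle f|\hat u(0)\rangle}=\|S^Tf\|^2 .
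\]
Equation~(\ref{lin}) conserves $\langle iu_1|u_2\rangle$ for any two solutions, so $S^TiS=i$. Every $f$ can be written as $iSv/\|Sv\|$, and then $R=\|v\|^2/\|Sv\|^2$. The infimum of $R$ over local oscillators is therefore $\|S\|^{-2}$.

Let $R_{\rm opt}$ be the infimum of $R$ over all local oscillators and all pulses of energy at most $P$. Our main result is that, for all $X\ge1$,
\begin{equation}
c\,X^{-5/2}e^{-\kappa X^{1/3}}\le R_{\rm opt}\le C\,X^{8/3}e^{-\kappa X^{1/3}},
\qquad \kappa=2x_0\left(\frac9\pi\right)^{1/3},
\label{main}
\end{equation}
where $x_0\approx1.19968$ is the positive root of $x\tanh x=1$. Subsections A--C prove the left inequality. Subsection D proves the right one, using the states (\ref{state}).

\subsection{Growth of the transfer matrix}

Fix points $(z',t')$ and $(z,t)$, and put $Z=z-z'\ge0$ and $s=t-t'$. Let $Y(\lambda)=\Psi(z,t)\Psi(z',t')^{-1}$, where $\Psi$ is a fundamental matrix of Eq.~(\ref{lax}). We obtain $Y$ by integrating along a finite path, so it is entire in $\lambda$. It is unitary for real $\lambda$, and $Y(\lambda^*)=\sigma_2Y(\lambda)^*\sigma_2$, with the Pauli matrix $\sigma_2$. In the upper half-plane $Y=Y^++Y^-$, where
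\begin{equation}
Y^+=\frac{e^{i\Theta}}{a}\,F\,(-G_2',\,G_1'),\qquad
Y^-=\frac{e^{-i\Theta}}{a}\,G\,(F_2',\,-F_1'),\qquad \Theta=\lambda s+\lambda^2Z .
\label{split}
\end{equation}
Primes denote values at $(z',t')$. Since $|F|,|G|\le1$,
\begin{equation}
\ln\|Y\|\le\ln2+|\im\Theta|+\ln(1/|a|).
\label{crude}
\end{equation}
For $Z>0$, let $k_0=-s/(2Z)$, so that $\im\Theta=2Z(\re\lambda-k_0)\im\lambda$. We claim that, for all real $y_0$,
\begin{equation}
\|Y(k_0+iy_0)\|\le2\exp\left[\tfrac{\kappa}{4}(P^2Z)^{1/3}\right].
\label{Ybound}
\end{equation}

By symmetry we may take $y_0>0$. The estimate (\ref{crude}) diverges at the zeros of $a$, so we average it over a suitable curve. Set $\mu=k_0+iy_0$ and, for a parameter $\Lambda>0$,
\[
W(\lambda)=g(\lambda,\mu)-\Lambda\im\lambda,\qquad\Omega=\{\lambda:\ \im\lambda>0,\ W>0\}.
\]
The set $\Omega$ is bounded, because $g(\lambda,\mu)\le2y_0\im\lambda/|\lambda-\mu|^2$. By the maximum principle each of its components contains $\mu$, so it is connected. Since $W=0$ on $\partial\Omega$, $W$ is the Green function of $\Omega$ with pole $\mu$. Let $\omega$ be the harmonic measure of $\Omega$ at $\mu$, a probability measure on $\partial\Omega$. The Poisson--Jensen formula~\cite{Ransford} states that, for $h$ subharmonic near the closure of $\Omega$ and finite at $\mu$,
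\[
\int h\,d\omega=h(\mu)+\frac1{2\pi}\int_\Omega W\,\Delta h .
\]
We apply it three times, writing $x_+=\max(x,0)$.

First, $h=\ln\|Y\|$ gives $\ln\|Y(\mu)\|\le\int\ln\|Y\|\,d\omega$. Real points of $\partial\Omega$ contribute zero.

Second, $h=-g(\cdot,\zeta)$ with $\im\zeta>0$ gives
\[
\int g(\lambda,\zeta)\,d\omega(\lambda)=g(\mu,\zeta)-W(\zeta)_+\le\Lambda\im\zeta .
\]
The inequality extends to $\zeta=\mu$ by continuity. Divide by $2\im\zeta$ and let $\zeta$ tend to a real $k$. Fatou's lemma gives $\int_{\im\lambda>0}\im\lambda\,|\lambda-k|^{-2}d\omega\le\Lambda/2$. Hence, by Eq.~(\ref{trace}),
\[
\int_{\im\lambda>0}\ln(1/|a|)\,d\omega\le\Lambda P/4 .
\]

Third, $h=|\im\Theta|$ vanishes at $\mu$, and $\Delta h=4Z\im\lambda\,\delta(\re\lambda-k_0)$ in $\Omega$. Therefore
\[
\int|\im\Theta|\,d\omega=\frac{2Z}{\pi}I(y_0),\qquad
I(y_0)=\int_0^\infty y\,[g_0(y)-\Lambda y]_+\,dy,\qquad
g_0(y)=\ln\left|\frac{y+y_0}{y-y_0}\right| .
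\]

It remains to maximize $I$. The ratio $g_0/y$ increases from $2/y_0$ to infinity on $(0,y_0)$ and then decreases to zero. So the integrand is positive on one interval $(y_1,y_2)$, with $y_1\ge0$ and $g_0=\Lambda y$ at both ends. Integrating, and then differentiating in $y_0$, we find
\begin{gather}
I=\Big[y_0y+\tfrac12(y^2-y_0^2)g_0-\tfrac13\Lambda y^3\Big]_{y_1}^{y_2},\nonumber\\
\frac{dI}{dy_0}=\big[2y-y_0g_0\big]_{y_1}^{y_2}=(2-\Lambda y_0)(y_2-y_1).\nonumber
\end{gather}
The motion of the endpoints does not contribute, because the integrand vanishes there. The maximum is thus at $y_0=2/\Lambda$. There $y_1=0$, $y_2=x_0y_0$, and $I=4x_0^3/(3\Lambda^2)$. Averaging Eq.~(\ref{crude}) now gives
\[
\ln\|Y(\mu)\|\le\ln2+\frac{\Lambda P}{4}+\frac{8x_0^3Z}{3\pi\Lambda^2}.
\]
The choice $\Lambda=4x_0[Z/(3\pi P)]^{1/3}$ proves Eq.~(\ref{Ybound}).

\subsection{Propagator of the fluctuations}

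We next show that, for $Z>0$,
\begin{equation}
[S(z,z')v](t)=\int\big[K_1(t,t')v(t')+K_2(t,t')v^*(t')\big]dt',
\label{kernel}
\end{equation}
where, with $H=P+Z^{-1/2}$,
\begin{equation}
\left|K_j(t,t')+\frac i\pi\int_{-H}^{H}Y_{1j}(k_0+iy)^2\,dy\right|\le16H .
\label{Kform}
\end{equation}

Write $\circ$ for the entrywise product of matrices. For a matrix function $Q$ and a path $\Gamma$ in the closed upper half-plane, define
\[
\mathcal K_j[Q;\Gamma]=\frac1\pi\left(\int_\Gamma Q_{2,3-j}\,d\lambda\right)^{\!*}-\frac1\pi\int_\Gamma Q_{1j}\,d\lambda .
\]
We use two identities. The first is
\begin{equation}
Y^+\circ Y^+=Y\circ Y-Y^-\circ Y^--2\,Y^+\circ Y^- .
\label{switch}
\end{equation}
By Eq.~(\ref{split}), the entries of $Y^+\circ Y^-$ are $-F_iG_iF'_{3-j}G'_{3-j}/a^2=O(\lambda^{-2})$. The second identity follows from the symmetry of $Y$ and Cauchy's theorem. For any path from a real point to a point $\zeta$,
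\begin{equation}
\mathcal K_j[Y\circ Y;\Gamma]=-\frac1\pi\int_{\zeta^*}^{\zeta}Y_{1j}^2\,d\lambda .
\label{entire}
\end{equation}

For large $r$, let $\Gamma_r$ run from $-r$ to $r$ above all the zeros of $a$. Define $K_j=\lim_{r\to\infty}\mathcal K_j[Y^+\circ Y^+;\Gamma_r]$. This is the contour form of Kaup's expansion~\cite{Kaup}. We verify it below without any genericity assumption on the pulse.

To estimate $K_j$, take $\Gamma_r$ along three sides of the rectangle of height $H$. Apply Eq.~(\ref{switch}) on the part before $k_0+iH$. By Eq.~(\ref{entire}), the term $Y\circ Y$ gives the integral in Eq.~(\ref{Kform}). In the other terms, the vertical sides contribute $O(1/r)$, locally uniformly in $t$ and $t'$.

On the top side we are left with $Y^+\circ Y^+$ to the right of $k_0$, and with $Y^-\circ Y^-$ and the cross term to the left. By Eq.~(\ref{alow}), the entries of the first two are at most $4e^{-4ZH|\re\lambda-k_0|}$ in modulus. Each integral is therefore at most $1/(ZH)$. By Eqs.~(\ref{alow}) and (\ref{planch}) and the Cauchy--Schwarz inequality, each entry of $2Y^+\circ Y^-$ has integral at most $8\pi P$. The total error is at most $(2/\pi)[2/(ZH)+8\pi P]\le16H$, which is Eq.~(\ref{Kform}).

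To verify Eq.~(\ref{kernel}), take $v$ smooth with compact support. The right side equals
\[
u=\frac{\Phi_2^*-\Phi_1}{\pi},\qquad
\Phi_i=\lim_{r\to\infty}\int_{\Gamma_r}\frac{F_i^2e^{2i\theta}}{a^2}
\left[\int e^{-2i\theta'}\big(G_2'^{\,2}v+G_1'^{\,2}v^*\big)dt'\right]d\lambda .
\]
Here we let the contour follow the real axis outside a fixed disc. The bracket decays faster than any power on that axis, so $u$ is smooth for $z\ge z'$. For any vector solution $\chi$ of Eq.~(\ref{lax}), differentiation shows that $\chi_1^2-(\chi_2^2)^*$ solves Eq.~(\ref{lin}). Hence $u$ solves Eq.~(\ref{lin}).

To find $u$ at $Z=0$, take $\Gamma_r$ to be a semicircle. For $s>0$, use $Y^+\circ Y^+=e^{2i\lambda s}[\mathrm{diag}(0,1)+O(1/r)]$. For $s<0$, use Eq.~(\ref{switch}). Its first term contributes zero by Eq.~(\ref{entire}), and $Y^-\circ Y^-=e^{-2i\lambda s}[\mathrm{diag}(1,0)+O(1/r)]$. In both cases
\[
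\mathcal K_j[Y^+\circ Y^+;\Gamma_r]=\delta_{j1}\frac{\sin2rs}{\pi s}
+O\!\left(\frac1r+\int_0^\pi e^{-2r|s|\sin\alpha}d\alpha\right).
\]
Fourier inversion and dominated convergence give $u(z')=v$.

Finally, Eqs.~(\ref{Ybound}) and (\ref{Kform}) show that $\sup_t|u|$ is integrable in $z$. Let $u_1$ be any Schwartz solution of Eq.~(\ref{lin}). Inserting a cutoff in $t$ and integrating by parts, we see that $\langle iu_1|u\rangle$ is conserved. This identifies $u(z)$ with $S(z,z')v$.

\subsection{The limit for arbitrary pulses}

Let $M\ge1$ bound $\|Y(k_0+iy)\|^2$ for all $t,t'$, all $0\le z'<z\le L$, and $|y|\le H$. Then $|K_j|\le17MH$, so
\[
\|S(z,z')v\|_\infty\le34M\,(P+Z^{-1/2})\,\|v\|_1 .
\]
Let $u=S(z,0)v$, and let $u_0$ be the evolution of $v$ with $U=0$. Duhamel's formula reads
\[
u(z)=u_0(z)+\int_0^zS(z,z')\big[i(2|U|^2u_0+U^2u_0^*)\big](z')\,dz' .
\]
The bracket has $L^1$ norm at most $3P\|u_0\|_\infty$. The Strichartz inequality $\int\|u_0\|_\infty^4dz\le C\|v\|^4$~\cite{Cazenave} gives $\int_0^L\|u_0\|_\infty^2dz\le C\sqrt L\,\|v\|^2$. By Young's convolution inequality,
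\[
\int_0^L\|u\|_\infty^2dz\le C\big[1+MP(PL+2\sqrt L)\big]^2\sqrt L\,\|v\|^2\le CM^2X^2\sqrt L\,\|v\|^2 .
\]
Equation~(\ref{lin}) also gives $\partial_z\|u\|^2\le2P\|u\|_\infty^2$. Therefore
\begin{equation}
\|S\|^2\le CX^{5/2}M^2 .
\label{Sbound}
\end{equation}
By Eq.~(\ref{Ybound}) we may take $M=4\exp(\kappa X^{1/3}/2)$. This proves the left inequality in Eq.~(\ref{main}).

\subsection{Bound states that reach the limit}

Now take the pulse (\ref{state}), with $z'=0$ and $z=L$, so that $P\le H\le2P$. Since $\|S\|\ge1$ for every pulse, we may assume that $N$ is large. By Eq.~(\ref{focus}), the transfer matrix at $t=t'=0$ is
\[
Y_0=\cos(\lambda^2L)-\frac i2\sin(\lambda^2L)
\begin{pmatrix}a^{-1}+a&a^{-1}-a\\a-a^{-1}&-a^{-1}-a\end{pmatrix}.
\]
On the axis $\lambda=iy$, the function $a$ is real. With $b(y)=\frac12(a^{-1}-a)\sin(y^2L)$ we have
\[
(Y_0)_{12}^2=-b^2,\qquad\|Y_0\|^2\le2+4b^2 .
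\]
The integrand in Eq.~(\ref{Kform}) for $K_2(0,0)$ thus has one sign, and no cancellation occurs. Put $J=\int_{-H}^Hb^2dy$.

This persists for $|t|,|t'|\le\epsilon/P$, with $0<\epsilon<1$. There $|k_0|\le\epsilon/(PL)\le P$. On the horizontal segments from $\pm iH$ to $k_0\pm iH$, Eqs.~(\ref{alow}) and (\ref{crude}) give $\|Y\|\le4e^{4\epsilon}$. We can therefore move the integral in Eq.~(\ref{Kform}) to the imaginary axis, with an error at most $CP$. On that axis $Y=TY_0T'$, where $T$ and $T'$ are transfer matrices over $t$-intervals of length at most $\epsilon/P$. By Eq.~(\ref{lax}), each differs from the identity by at most $e^{2\epsilon+\sqrt\epsilon}-1$. Hence
\[
\big|K_2(t,t')-iJ/\pi\big|\le C\sqrt\epsilon\,J+CP .
\]
Fix a small absolute $\epsilon$, so that $\im K_2\ge J/(2\pi)-CP$ on this square. Choose a smooth $v\ge0$ supported in $|t|\le\epsilon/P$, with $\|v\|=1$ and $(\int v)^2\ge\epsilon/P$. Since $\frac12[Sv+iS(iv)]=\int K_2v\,dt'$, pairing with $iv$ gives
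\begin{equation}
\max\{\|Sv\|,\|S(iv)\|\}\ge cJ/P-C .
\label{gain}
\end{equation}

To estimate $J$, put $y^2=\pi w/L$. Restrict $w$ to $[m+\frac14,m+\frac34]$, where $m=\lfloor N/x_0^2\rfloor$. On this interval $\sin^2(y^2L)\ge\frac12$ and $0<y<\eta_N<H$. Moreover,
\[
\ln\frac1{|a(iy)|}=\sum_{j=1}^Np(j),\qquad p(x)=\ln\left|\frac{\sqrt x+\sqrt w}{\sqrt x-\sqrt w}\right| .
\]
The function $p\ge0$ increases on $(0,w)$ and decreases on $(w,\infty)$. So the sum is at least $\int_0^Np-\int_m^{m+1}p$, and the last integral is at most $\ln N+C$. With $\nu=\sqrt{w/N}=1/x_0+O(1/N)$,
\[
\int_0^Np\,dx=N\left[2\nu+(1-\nu^2)\ln\frac{1+\nu}{1-\nu}\right]=2x_0N+O(1).
\]
Thus $1/|a|\ge cN^{-1}e^{2x_0N}$ on a $y$-interval of length at least $c(NL)^{-1/2}$. Since $P\sqrt L\le CN^{3/2}$, we obtain $J/P\ge cN^{-4}e^{4x_0N}$.

By Eq.~(\ref{gain}), one of the two local oscillators $f\propto iSv$ and $f\propto iS(iv)$ gives
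\begin{equation}
R\le CN^8e^{-8x_0N}.
\end{equation}
Equation~(\ref{N}) shows that $8x_0N=\kappa X^{1/3}+O(1)$, which completes the proof of Eq.~(\ref{main}). The required local oscillator is the output response to a short, weak seed at the center of the input pulse, shifted in phase by $\pi/2$.

\subsection{Comparison with two-soliton squeezing}

Our construction differs from that of Ref.~\cite{LLK} in two ways: the number of solitons grows with $X$, and the local oscillator is shaped. We now show that both changes matter.

First, take any pure $N$-soliton pulse, meaning that $\rho=0$ and $a$ has $N$ zeros counted with multiplicity. Its parameters may be tuned to $L$. Average the subharmonic function $\ln\|Y\|$ over the disc of radius $\delta=1/(ZH)\le H$ about $k_0+iy$, with $|y|\le H$. On this disc $|\im\Theta|\le4$. By Eq.~(\ref{crude}) and the symmetry of $Y$,
\[
\ln\|Y\|\le\ln2+4+\sum_j\ln(1+2\eta_j/d_j),
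\]
where $d_j$ is the distance from $\lambda$ to $\{\lambda_j,\lambda_j^*\}$. The mean of $1/d_j$ is at most $4/\delta$. By concavity, each term of the sum has mean at most $\ln(1+2PZH)\le\ln(5X)$. We may thus take $M=C(5X)^{2N}$ in Eq.~(\ref{Sbound}), and every local oscillator gives
\begin{equation}
R\ge c\,X^{-5/2}(5X)^{-4N}.
\end{equation}
We have not optimized this power. It already shows that no two-soliton state, single-hump or double-hump, can do better than a power law.

Second, take any pulse of energy exactly $P$, with the unshaped local oscillator $f=e^{i\phi}U(L)/\sqrt P$ of Ref.~\cite{LLK}. Every solution of Eq.~(\ref{lin}) obeys $|\langle f|u(L)\rangle|\le\sqrt R\,\|u(0)\|$. The phase mode $u=iU$ gives $|\sin\phi|\le\sqrt R$. The scaling mode $u=U+tU_t+2zU_z$ has $\langle U|u\rangle=P/2$, so
\[
\tfrac12P|\cos\phi|\le\sqrt R\left(\sqrt P\,\|u(0)\|+|\langle iU|u\rangle|_{z=L}\right).
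\]
From Eq.~(\ref{nls}), $\partial_z\langle iU|tU_t\rangle=\int(|U_t|^2-\frac12|U|^4)$ and $\langle iU|U_z\rangle=\int(|U|^4-\frac12|U_t|^2)$. Conservation of the Hamiltonian, together with $\int|U|^4\le P^{3/2}\|U_t\|$, bounds both by $C(P^3+\|U_t(0)\|^2)$. Since $|\sin\phi|+|\cos\phi|\ge1$,
\begin{equation}
R\ge c\left[1+\frac{\|tU_t(0)\|}{\sqrt P}+L\left(P^2+\frac{\|U_t(0)\|^2}{P}\right)\right]^{-2}.
\end{equation}
With this local oscillator, no fixed input pulse improves on the $L^{-2}$ law.

\section{Conclusions}

We have shown that the best squeezing available at energy $P$ and length $L$ is asymptotically $14.8\,(P^2L)^{1/3}$ dB. The bound states with $\eta_j=\sqrt{\pi j/L}$ reach it to within $O(\ln P^2L)$ dB. This makes precise the role of the collision period noticed in Ref.~\cite{LLK}: the limit is reached by making the period equal to the fiber length and using as many solitons as the energy allows.

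The result also has a classical meaning. The operator $S$ is the derivative of the map $U(0)\mapsto U(L)$, and the pulses of energy at most $P$ form a convex set. Hence $R_{\rm opt}^{-1/2}$ is the $L^2$ Lipschitz constant of the NLSE flow on that set, and Eq.~(\ref{main}) gives its growth with the sharp constant in the exponent.

Like Ref.~\cite{LLK}, we have used the lossless linearized theory, in which the photon number tends to infinity at fixed $P^2L$. Loss, Raman scattering~\cite{Dong}, and corrections beyond linearization~\cite{Ng,Gustin} will restrict what can be observed. We have not determined the power-law prefactor in Eq.~(\ref{main}), or the exact optimal pulse at moderate $P^2L$.

\end{document}
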